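\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Online Matching with Edge Arrival:\\
a short proof of the prophet inequality for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ezra, Feldman, Gravin and Tang proved that matchings in general graphs admit a $0.337$-selectable \emph{online contention resolution scheme} (OCRS) under adversarial edge arrival, and hence a prophet inequality with the same ratio. We give a short and elementary proof of this theorem, with the constant $0.346$. We run the resampling algorithm of Aminian, Niazadeh and Nuti on an explicit monomer--dimer distribution: an edge that is active with probability $x$ gets fugacity $x-\frac{7}{15}x^2$. The analysis applies the vertex-deletion recurrence for matchings three times and checks two inequalities between real numbers. Unlike earlier proofs, it does not tune the algorithm to prescribed marginals, and it needs no correlation inequality. Larger constants are known, by longer arguments.
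\end{abstract}

\section{Introduction}
\label{sec:intro}

A platform that matches workers to jobs, or riders to one another, must often decide on a match before it knows which other matches will be offered. The \emph{prophet inequality} for matching is a basic model of this situation. The edges of a graph have independent random weights with known distributions. The weights are revealed one at a time, and each edge must be selected or discarded on the spot. The selected matching is compared with the best matching in hindsight.

For bipartite graphs, Gravin and Wang~\cite{GW} obtained the ratio $\frac13$ by posting prices. Ezra, Feldman, Gravin and Tang~\cite{EFGT} treated general graphs through online contention resolution schemes~\cite{FSZ}. They obtained the ratio $\frac12$ when vertices arrive, and $0.337$ when edges arrive. The first result takes a few lines to prove. The second is the technical core of their paper, and it is the subject of this one.

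The difficulty lies in passing $\frac13$. Suppose that an algorithm selects every edge with exactly $c$ times its target probability. It can continue to do so as long as both endpoints of the next edge are unmatched with probability at least $c$. A union bound gives $1-2c$, which suffices for $c=\frac13$. For a larger $c$, one has to limit the negative correlation between the two endpoints. All the previous proofs that we know of follow this plan; see Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
Reference & Ratio & Parameters of the algorithm & Main step of the analysis\\
\midrule
\cite{EFGT} & $0.337$ & calibrated at each arrival & correlation bound by witnesses\\
\cite{MMG} & $0.344$ & calibrated at each arrival & witnesses and a numerical solver\\
\cite{ANN} & $1/3$ & fitted by a convex program & union bound\\
\cite{RCZZ} & $0.366$, $0.3718$ & fitted by convex programs & correlation bound by alternating paths\\
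\textbf{Theorem~\ref{thm:main}} & $\mathbf{0.346}$ & \textbf{closed form} & \textbf{vertex-deletion recurrence}\\
\bottomrule
\end{tabular}
\caption{OCRSs for general graphs with adversarial edge arrival.}
\label{tab:results}
\end{table}

\subsection{Our Results}

\paragraph{Matching with edge arrival.}
We prove that there is a $0.346$-OCRS for general graphs (Theorem~\ref{thm:main}). This contains the $0.337$-OCRS theorem of~\cite{EFGT}, in the same model: the activation probabilities need only satisfy the degree constraints, and the arrival order is arbitrary and unknown. The proof uses no outside results. As in~\cite{EFGT}, a prophet inequality against the ex-ante optimum follows.

\paragraph{An explicit algorithm.}
The scheme draws one random matching at the start, and then tosses at most one coin per edge. The bias of the coin depends only on the activation probability of that edge. The scheme does not estimate any probability or solve any optimization problem, and it can be implemented in polynomial time.

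\subsection{Our Techniques}

Our algorithm is the \emph{simulate-then-replace} procedure of Aminian, Niazadeh and Nuti~\cite{ANN}. It keeps a random matching whose law never changes. We take this law to be a monomer--dimer distribution, in which the probability of a matching is proportional to the product of the \emph{fugacities} $\lambda_e$ of its edges. It remains to choose the fugacities so that no edge has a small marginal.

In~\cite{ANN,RCZZ}, the marginals are prescribed, and the fugacities are defined implicitly. We prescribe the fugacities instead, and bound the marginals directly. Let $r$ denote the reciprocal of the probability that a vertex is unmatched. The vertex-deletion recurrence turns an upper bound on $r$ into a lower bound, and conversely. Here is the idea in the case where all activation probabilities $x_e$ are tiny, they sum to one at each vertex, and $\lambda_e=x_e$. Up to small errors,
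\[
r\ge 1\quad\Longrightarrow\quad r\le 2\quad\Longrightarrow\quad r\ge\tfrac32\quad\Longrightarrow\quad r\le\tfrac53 .
\]
These bounds survive the deletion of a few vertices. So the two endpoints of an edge can be treated one after the other, and both are unmatched with probability at least about $(3/5)^2=0.36$.

For large $x_e$ the errors are no longer small. Our contribution is the observation that a quadratic correction, $\lambda_e=x_e-\frac7{15}x_e^2$, absorbs them with little loss.

\subsection{Related Work}

MacRury, Ma and Grammel~\cite{MMG} showed that the algorithm of~\cite{EFGT} is $0.344$-selectable, with a computer-assisted proof. Their Appendix~B.4 also recovers $0.337$ by a simpler form of the witness argument. Ma, MacRury and Zhang~\cite{MMZ} gave another argument that passes $\frac13$ and extends to hypergraphs. Ma, MacRury and Nuti~\cite{MMN} obtained $\frac{3-\sqrt5}{2}\approx0.382$ in the limit of vanishing activation probabilities.

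The closest works are~\cite{ANN} and~\cite{RCZZ}. Aminian et al.~\cite{ANN} used maximum-entropy distributions to obtain $\frac13$ for general graphs and $\frac{3-\sqrt5}{2}$ for bipartite graphs. They also used an explicit product distribution in a different setting, that of hypergraphs with large vertex capacities. Lemma~\ref{lem:stationary} below is theirs, and we include its proof. Ru, Cao, Zhang and Zhao~\cite{RCZZ} proved that fitted fugacities achieve $\frac{\sqrt3-1}{2}\approx 0.366$ on general graphs, and that a mixture of two fitted distributions achieves $0.3718$. One can extract a shorter route past $0.337$ from their paper by combining the fitting step with their Lemma~4. That route still needs the convex program and a correlation inequality. Our proof needs neither.

Our remaining tools are standard. The recurrence goes back to Heilmann and Lieb~\cite{HL}, and Bayati et al.~\cite{BGKNT} iterated it to approximate marginals. Damping an edge by a function of $x_e$ appears in~\cite{FSZ,BGMS,MMG}, and saturating the vertices by dummy edges appears in~\cite{MMG,RCZZ}.

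\subsection{Paper Roadmap}

Section~\ref{sec:prelim} gives the definitions and the reduction from prophet inequality to OCRS. Section~\ref{sec:edge} contains the algorithm and its entire analysis. Section~\ref{sec:discussion} lists some open questions. For completeness, Appendix~\ref{sec:vertex} recalls the vertex arrival result of~\cite{EFGT}, to which we add nothing.

\section{Model and Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a finite simple graph, not necessarily bipartite. For a vector $x$ indexed by $E$, we put $x_{uv}=0$ when $(uv)\notin E$. The set of fractional matchings is
\[
\cP=\Big\{x\in[0,1]^E \;:\; \sum_{z}x_{vz}\le 1\ \text{ for all } v\in V\Big\}.
\]

\subsection{OCRS}

An algorithm is given $G$ and $x\in\cP$. Each edge $e$ is \emph{active} with probability $x_e$, independently of the others. An oblivious adversary fixes an order of the edges, which is hidden from the algorithm. When an edge arrives, the algorithm learns whether it is active and irrevocably decides whether to select it.

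\begin{definition}[$c$-OCRS]
Such an algorithm is a \emph{$c$-selectable OCRS}, or $c$-OCRS, if the selected edges always form a matching of active edges and, for every order and every edge $e$ with $x_e>0$,
\[
\Prob[e\text{ is selected}\mid e\text{ is active}]\ge c .
\]
\end{definition}

Since only active edges are selected, the condition is the same as $\Prob[e\text{ is selected}]\ge c\,x_e$.

\subsection{Reduction: Prophet Inequality to OCRS}

In the prophet setting, an arriving edge $e$ reveals a weight $w_e\ge0$. The weights are independent, with known distribution functions $F_e$ and finite means. Let $g_e(p)=\int_{1-p}^1F_e^{-1}(q)\,dq$ be the contribution of the top $p$-quantile to $\E[w_e]$. The \emph{ex-ante optimum} is $\max_{x\in\cP}\sum_e g_e(x_e)$.

This benchmark is at least the expected weight of the best fractional matching $Y=Y(w)$, and hence of the best matching. Indeed, $\E[Y]\in\cP$, and $\E[w_eY_e]\le g_e(\E[Y_e])$ because $0\le Y_e\le1$.

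\begin{proposition}[see \cite{FSZ,LS,EFGT}]
\label{prop:reduction}
A $c$-OCRS yields an online algorithm whose expected weight is at least $c$ times the ex-ante optimum.
\end{proposition}

\begin{proof}
Let $x$ attain the ex-ante optimum. Call $e$ active if $w_e$ lies in its top $x_e$-quantile, breaking ties at random, and run the OCRS. Given that $e$ is active, its selection is independent of $w_e$. So $e$ contributes at least $c\,g_e(x_e)$ in expectation.
\end{proof}

\section{A $0.346$-OCRS for Matching with Edge Arrival}
\label{sec:edge}

Fix $x\in\cP$. We may assume that
\begin{equation}
\label{eq:saturated}
\sum_z x_{vz}=1\qquad\text{for every vertex } v.
\end{equation}
To arrange this, add a disjoint copy of $(G,x)$, and join each vertex $v$ to its copy by an edge of value $1-\sum_z x_{vz}$. The new edges exist only in the algorithm's memory and never arrive. Delete all edges of value $0$, and call the resulting graph $G$ again.

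Give each edge the fugacity $\lambda_e=\lambda(x_e)$, where
\[
\lambda(t)=t-\tfrac{7}{15}t^2 .
\]
Since $0\le\frac7{15}\le\frac12$, we have
\begin{equation}
\label{eq:sandwich}
\tfrac12\,t(2-t)\le\lambda(t)\le t .
\end{equation}
For a subgraph $K$ of $G$, let $Z(K)=\sum_M\prod_{e\in M}\lambda_e$, where $M$ ranges over the matchings of $K$, including the empty one. Let $\mu(M)=\prod_{e\in M}\lambda_e/Z(G)$ be the monomer--dimer distribution on the matchings of $G$, and let $p_e=\Prob_{M\sim\mu}[e\in M]$.

\begin{algorithm}[ht]
\caption{OCRS for edge arrival}
\label{alg:edge}
\begin{algorithmic}[1]
\STATE Draw a matching $M\sim\mu$.
\FOR{each arriving edge $e$}
\STATE Remove $e$ from $M$, if it is there.
\STATE If $e$ is active and $M\cup\{e\}$ is a matching, then with probability $\frac{\lambda_e}{(1+\lambda_e)x_e}$ select $e$ and add it to $M$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

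The probability in the last step is at most $1$, because $\lambda_e\le x_e$.

\begin{lemma}[\cite{ANN}]
\label{lem:stationary}
In every arrival order, Algorithm~\ref{alg:edge} selects a matching, and it selects each arriving edge $e$ with probability $p_e$.
\end{lemma}

\begin{proof}
A selected edge stays in $M$ forever, and $M$ is always a matching. This proves the first claim.

We show that each arrival preserves the law $\mu$ of $M$. The activity of the arriving edge $e$ is independent of the current $M$. If $M$ contains another edge that meets $e$, nothing changes. The remaining matchings form pairs $\{S,S\cup\{e\}\}$ with $e\notin S$. From either member of a pair, the step leads to $S\cup\{e\}$ with probability $\lambda_e/(1+\lambda_e)$, and to $S$ otherwise. Thus it divides the mass of the pair between $S$ and $S\cup\{e\}$ in the ratio $1:\lambda_e$, as $\mu$ does. Finally, $e$ is selected exactly when it belongs to $M$ after its own step.
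\end{proof}

It remains to bound $p_e/x_e$ from below, a task that no longer involves the arrival order.

\paragraph{Computational aspects.}
Only the first line of the algorithm needs comment. Jerrum and Sinclair~\cite{JS} showed that, for any graph with rational fugacities in $(0,1]$, one can sample within total variation distance $\eps$ of $\mu$ in time polynomial in the input length and $\log(1/\eps)$. The initial matching is independent of the activities, so using this sampler changes $\Prob[e\text{ is selected}\mid e\text{ is active}]$ by at most $\eps$. We prove below that $p_e/x_e\ge1/2.89>0.34602$. Hence $\eps=10^{-5}$ gives a polynomial-time $0.346$-OCRS for rational $x$.

\subsection{Warm-up: $\frac14$-OCRS}

For a vertex $v$ of a subgraph $K$, define
\[
r_K(v)=\frac{Z(K)}{Z(K-v)}\ge1
\qquad\text{and}\qquad
d_K(v)=\sum_{z:\,(vz)\in K}x_{vz}.
\]
Grouping the matchings of $K$ by the partner of $v$ gives $Z(K)=Z(K-v)+\sum_{z:\,(vz)\in K}\lambda_{vz}Z(K-v-z)$. Dividing by $Z(K-v)$, we obtain the recurrence
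\begin{equation}
\label{eq:recurrence}
r_K(v)=1+\sum_{z:\,(vz)\in K}\frac{\lambda_{vz}}{r_{K-v}(z)} .
\end{equation}
The denominators are at least $1$ and $\lambda_{vz}\le x_{vz}$, so
\begin{equation}
\label{eq:upper}
r_K(v)\le1+d_K(v).
\end{equation}

Now fix an edge $e=(uv)$, and let $H$ be $G$ with the edge $e$ deleted and its endpoints kept. The matchings that contain $e$ contribute $\lambda_eZ(H-u-v)$ to $Z(G)$, and the others contribute $Z(H)$. Therefore
\begin{equation}
\label{eq:marginal}
p_e=\frac{\lambda_e}{\lambda_e+Z(H)/Z(H-u-v)}=\frac{\lambda_e}{\lambda_e+r_H(u)\,r_{H-u}(v)} .
\end{equation}
By~\eqref{eq:upper}, the denominator is at most $x_e+(2-x_e)^2\le4-2x_e$. With~\eqref{eq:sandwich}, this already gives $p_e\ge x_e/4$.

\subsection{Improved Analysis: $0.346$-OCRS}

Two more uses of the recurrence give the following bound, which we prove in Section~\ref{sec:key}.

\begin{lemma}
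\label{lem:key}
For $e=(uv)$ and $H$ as above, $r_H(u)\,r_{H-u}(v)\le(1.7-0.7x_e)^2$.
\end{lemma}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:edge} is a $c$-OCRS for matching in general graphs with edge arrival, where $c=1/2.89>0.346$.
\end{theorem}

\begin{proof}
Write $t=x_e\in(0,1]$. By Lemma~\ref{lem:key}, the denominator in~\eqref{eq:marginal} is at most
\[
\lambda(t)+(1.7-0.7t)^2
=2.89-1.38\,t+\tfrac{7}{300}t^2
\le 2.89-1.35\,t
\le 2.89\left(1-\tfrac7{15}t\right)
=2.89\,\frac{\lambda(t)}{t}.
\]
Hence $p_e\ge x_e/2.89$, and Lemma~\ref{lem:stationary} completes the proof.
\end{proof}

By Proposition~\ref{prop:reduction}, we also obtain a $0.346$-competitive prophet inequality against the ex-ante optimum.

\subsection{Proof of Lemma~\ref{lem:key}}
\label{sec:key}

We first turn~\eqref{eq:upper} into a lower bound. If $(yz)$ is an edge of a subgraph $K$, then $d_{K-y}(z)\le1-x_{yz}$, and so $r_{K-y}(z)\le2-x_{yz}$. By~\eqref{eq:sandwich}, the term of $z$ in the recurrence for $r_K(y)$ is then at least $x_{yz}/2$. Thus, for every vertex $y$ of every subgraph $K$,
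\begin{equation}
\label{eq:lower}
r_K(y)\ge1+\tfrac12\,d_K(y).
\end{equation}

Next, for each vertex $z\notin\{u,v\}$, let $a_z=x_{uz}$ and $b_z=x_{vz}$. By~\eqref{eq:saturated},
\[
d_{H-u}(z)=1-a_z,\qquad d_{H-u-v}(z)=1-a_z-b_z\ge0,\qquad \sum_z a_z=\sum_z b_z=1-x_e .
\]
Expand $r_H(u)$ and $r_{H-u}(v)$ by~\eqref{eq:recurrence}, and bound the denominators by~\eqref{eq:lower}:
\[
r_H(u)\le1+\sum_z\frac{2\lambda(a_z)}{3-a_z},
\qquad
r_{H-u}(v)\le1+\sum_z\frac{2\lambda(b_z)}{3-a_z-b_z}.
\]
The AM--GM inequality and Lemma~\ref{lem:numbers} below now give
\[
\sqrt{r_H(u)\,r_{H-u}(v)}
\le1+\sum_z\left(\frac{\lambda(a_z)}{3-a_z}+\frac{\lambda(b_z)}{3-a_z-b_z}\right)
\le1+\frac7{20}\sum_z(a_z+b_z)
=1.7-0.7x_e,
\]
which is the claim of Lemma~\ref{lem:key}.

\begin{lemma}
\label{lem:numbers}
If $a,b\ge0$ and $a+b\le1$, then
$\displaystyle\frac{\lambda(a)}{3-a}+\frac{\lambda(b)}{3-a-b}\le\frac7{20}(a+b)$.
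\end{lemma}

\begin{proof}
The left-hand side equals $\frac13(a+b+\Delta)$, where
\[
\Delta=\frac{ab-\frac25b^2}{3-a-b}-\frac{\frac25a^2}{3-a}.
\]
So we need $\Delta\le(a+b)/20$. If the first numerator is negative, then $\Delta\le0$. Otherwise, since $3-a-b\ge2$ and $3-a\le3$,
\[
\Delta\le\frac{ab}{2}-\frac{b^2}{5}-\frac{2a^2}{15}
=\frac{(a+b)^2}{20}-\frac{11a^2-24ab+15b^2}{60}
\le\frac{a+b}{20}.
\]
The last step uses $a+b\le1$ and $24^2<4\cdot11\cdot15$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Explicit fugacities are enough to pass $\frac13$ on general graphs. We end with three questions.
\begin{enumerate}
\item Our analysis is nearly tight for our choice of $\lambda$: a single edge with $x_e=1$ is selected with probability $\frac8{23}<0.348$. The best guarantee of a single monomer--dimer distribution is $\frac{\sqrt3-1}{2}$~\cite{RCZZ}. Can it be attained when $\lambda_e$ is a function of $x_e$ alone?
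\item Like the schemes of~\cite{ANN,RCZZ}, ours reads the whole vector $x$ before the first arrival, as the model permits. The scheme of~\cite{EFGT} reads only the entries of edges that have arrived. Is there an equally short proof for a scheme with that additional property?
\item The deletion recurrence has an analogue for hypergraph matchings. Does it give a short proof of the result of~\cite{MMZ} that $\frac1{L+1}$ can be beaten for hyperedges of size at most $L$, where $L\ge 2$?
\end{enumerate}

\appendix
\section{A $1/2$-OCRS for Matching with Vertex Arrival}
\label{sec:vertex}

The result and the argument in this appendix are from~\cite{EFGT}. An arriving vertex $v$ brings the batch $B_v$ of its edges to earlier vertices. At most one edge of each batch is active, different batches are independent, and the vector $x$ of activation probabilities lies in $\cP$.

\begin{theorem}[\cite{EFGT}]
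In this model, an online algorithm can select a matching that contains each edge with probability $\frac12$, given that the edge is active.
\end{theorem}

\begin{proof}
Suppose that $(uv)\in B_v$ is active, and let $s\le1$ be the total $x$-value of the edges at $u$ in earlier batches. If $u$ is unmatched, select $(uv)$ with probability $1/(2-s)$. By induction, each edge $f$ of an earlier batch was selected with probability $x_f/2$. So $u$ is unmatched with probability $1-s/2$, independently of the current batch, and $(1-s/2)/(2-s)=\frac12$.
\end{proof}

For the prophet inequality, suppose that the weights are independent across batches, and let $Y(w)$ be a best fractional matching for $w$, with ties broken by a fixed rule. When $v$ arrives, combine the observed weights on $B_v$ with fresh samples for all other edges to form a vector $w'$. Activate at most one edge of $B_v$, choosing $e$ with probability $Y_e(w')$. Since $w'$ has the same law as $w$, we have $x=\E[Y(w)]\in\cP$ and $\E[w_e\mathbf 1_{\{e\text{ active}\}}]=\E[w_eY_e(w)]$. Given that $e$ is active, its selection is independent of $w_e$. The scheme therefore collects half the expected weight of the best fractional matching.

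\end{document}
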